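\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem*{THM}{Main Result}
\title{Positive Fiber Integration on the Demailly Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Demailly tower. Schur classes. Plane partitions. Mixed volumes.}

\begin{document}
\begin{abstract}
We give a fiber integration formula on the Demailly tower in which no cancellation occurs. In the basis of relatively nef classes, its coefficients are mixed volumes of explicit polytopes, and we determine which of them vanish. The formula lifts to a Borel--Weil theorem on the whole relative nef cone. As an application, we show that on a general hypersurface of dimension $n$, jet differentials with relatively nef weights first appear in degree $n\,3^n$, up to a bounded factor.
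\end{abstract}
\maketitle

\section{Introduction}
Consider a complex manifold $X$, a normal crossing divisor $D$ on it (possibly empty), and a subbundle $V\subset T_X(-\log D)$ of rank $r+1\geq2$. The \textsl{Demailly tower} of these data (\cite{Dem,DL}) is a sequence of $\P^r$-bundles:
\[
\pi\colon X_\kappa\to X_{\kappa-1}\to\dots\to X_0=X,
\]
whose tautological line bundles have jet differentials as sections. We put $u_i=c_1(\cO_{X_i}(1))$ and omit pullbacks.

To produce jet differentials by Morse inequalities, one has to find the sign of the integral of a polynomial in the $u_i$. In \cite{DMR}, these classes are eliminated one at a time. In \cite{Dar}, Darondeau proves a closed formula. With $v_i=u_1+\dots+u_i$ and $t_0=0$, it reads:
\[
\int_{X_\kappa}f(v)=[t_1^r\dotsm t_\kappa^r]\Bigl(\prod_{1\leq i<j\leq\kappa}\frac{t_j-t_i}{t_j-2t_i+t_{i-1}}\int_Xf(t)\prod_is_{1/t_i}(V)\Bigr),
\]
where $s_u(V)$ is the Segre polynomial. Related residue formulas are due to Negu\c t \cite{Neg} and B\'erczi \cite{Ber}, and there are analogues for flag bundles, also in cobordism (\cite{DP,NN}).

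The series in this formula has coefficients of both signs. Darondeau identifies this as the main obstacle to its use, and he expects that overcoming it would give degree bounds exponential in $n=\dim X$. Majorant series led to the bound $(5n)^2n^n$ in \cite{Dar2}. Merker and Ta \cite{MT} improved it to $(\sqrt n\log n)^n$, the best estimate known to us that is obtained from this formula.

In the present paper we remove the signs, and we then find the true order of magnitude of these degree bounds.

\medskip
For $b\in\R^\kappa$, with $b_i=0$ for $i>\kappa$, set:
\[
a_i=b_i-b_{i+1},\qquad \xi_i=b_i-3b_{i+1},\qquad u(b)=a_1u_1+\dots+a_\kappa u_\kappa.
\]
For integral $b$, this is the class of the line bundle $\cL_b=\cO_{X_\kappa}(a_1,\dots,a_\kappa)$. We call $b$ \textsl{admissible} if all $\xi_i\geq0$. This is equivalent to the relative nefness of $u(b)$, see \S2. One has $b=\sum\xi_jb^{(j)}$ with $b^{(j)}=(3^{j-1},\dots,3,1,0,\dots,0)$. The classes:
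\[
\nu_j=u(b^{(j)})=u_j+2u_{j-1}+6u_{j-2}+\dots+2\cdot3^{j-2}u_1
\]
are related to the $v_j$ by a unitriangular change of variables.

Let $\lambda$ be a partition with at most $\min(\kappa,r+1)$ parts. Its \textsl{cells} are the pairs $(i,k)$ with $1\leq i\leq\kappa$ and $1\leq k\leq r+\lambda_i$. Attach a real variable $z_{i,k}$ to each cell, and put $z_{i,k}=0$ for the other pairs with $k\geq1$. For $i,j\geq1$, define:
\[
\tau_j=\sum_{k\geq1}z_{j+k,k},\qquad z_{i,0}=b_i-2\tau_i-\sum_{j>i}\tau_j.
\]
Our formula involves the following polytope of real plane partitions:
\[
P_\lambda(b)=\bigl\{z\colon z_{i+1,k}\leq z_{i,k}\leq z_{i,k-1}\text{ for every cell }(i,k)\bigr\}.
\]
Keeping only the cells with $i>k$ and their inequalities, one gets a polytope $Q(b)$ that does not depend on $\lambda$. For $z\in Q(b)$, put:
\[
\ell(z)=(z_{1,0},z_{2,1},\dots,z_{r+1,r}).
\]
We write $S_\lambda$ for Schur functors and $s_\lambda(E)$ for the Schur polynomial in the Chern roots of $E$, so that $s_{(1^k)}(E)=c_k(E)$.

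\begin{THM}
Let $b$ be admissible.
\begin{enumerate}
\item In $H^\bullet(X,\R)$, one has:
\[
\pi_\star\exp u(b)=\sum_\lambda\vol\bigl(P_\lambda(b)\bigr)\,s_\lambda(V^\vee).
\]
\item For every polynomial $f=\sum f_\alpha t^\alpha\in H^\bullet(X,\R)[t_1,\dots,t_\kappa]$, one has:
\[
\pi_\star f(\nu_1,\dots,\nu_\kappa)=\sum_\alpha\ \sum_{|\lambda|=|\alpha|-\kappa r}M_{\alpha,\lambda}\,f_\alpha\,s_\lambda(V^\vee),
\]
where $M_{\alpha,\lambda}$ is $|\alpha|!$ times the mixed volume of the polytopes $P_\lambda(b^{(j)})$, taken $\alpha_j$ times each. It is a non-negative integer, and it is positive if and only if:
\[
\alpha_1+\dots+\alpha_j\leq jr+\lambda_1+\dots+\lambda_j\qquad(j=1,\dots,\kappa).
\]
\item If $b$ is integral, then $R^q\pi_\star\cL_b=0$ for $q>0$. Moreover $\pi_\star\cL_b$ has a filtration by subbundles whose quotients are the $S_{\ell(z)}V^\vee$, one for each integral point $z\in Q(b)$.
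\end{enumerate}
\end{THM}

Part (2) computes the same integrals as Darondeau's theorem. It also gives the sign of every coefficient and, by the Alexandrov--Fenchel inequality, their log-concavity in $\alpha$. Part (3) passes from intersection numbers to the sheaves themselves.

For example, take $r=1$, $\kappa=2$ and $b=(3,1)$. Then $Q(b)=[0,1]$ and $\ell(z)=(3-2z,z)$. The polytopes $P_{(2)}$ and $P_{(1,1)}$ have volumes $13/8$ and $1/2$, which gives the familiar value $\pi_\star\nu_2^4=3(13c_1^2-9c_2)$.

\medskip
For the application, let $n,d\geq2$ and $V=T_X(-\log D)$, in one of two situations. In the \textsl{compact case}, $X\subset\P^{n+1}$ is a smooth hypersurface of degree $d$ and $D=0$. In the \textsl{logarithmic case}, $X=\P^n$ and $D$ is a smooth hypersurface of degree $d$. Let $h$ be the hyperplane class and $n_\kappa=\dim X_\kappa$. For admissible $b$, the class $F=u(b)+2b_1h$ is nef. For $\eta\geq0$, the Morse intersection number is:
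\[
I_\eta(b)=\int_{X_\kappa}F^{n_\kappa}-n_\kappa\,F^{n_\kappa-1}\cdot(2+\eta)b_1h.
\]
If it is positive, then $u(b)-\eta b_1h$ is big (\cite{Tra}).

\begin{Thm}\label{thm:degree}
\leavevmode
\begin{enumerate}
\item If $d\geq(1+\eta/2)\,n\,3^{n+1}$, then $I_\eta(b)>0$ for $\kappa=n$ and $b=b^{(n)}$.
\item If $d\leq2n\,3^{n-2}-n+2$, then $I_0(b)\leq0$ for every $\kappa$ and every admissible $b$.
\item In the compact case, if $X$ is general and $d\leq2(n-1)(3^{n-2}-n^2)$, then $H^0(X_\kappa,\cL_b)=0$ for every $\kappa$ and every integral admissible $b\neq0$.
\end{enumerate}
\end{Thm}

Thus the threshold for positivity of $I_0$ lies between $(\frac29-o(1))\,n3^n$ and $3\,n3^n$. On general hypersurfaces, so does the threshold for the existence of sections. This agrees with Diverio's computed bounds $15,75,306,1154$ in the logarithmic case for $\kappa=n=2,\dots,5$ (\cite{Div}), where $n3^n=18,81,324,1215$. The algebraic degeneracy argument of \cite{Dar2} uses $\eta=O(n)$. For such $\eta$, part (1) gives $O(n^23^n)$, a bound of the exponential type predicted in \cite{Dar}.

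Several ingredients are classical. For $\kappa=2$, the push-down argument behind part (3) of the Main Result is Demailly's computation of the graded bundle of $2$-jet differentials (\cite{Dem}). We use the Gelfand--Tsetlin branching rule and its continuous form for Harish-Chandra--Itzykson--Zuber determinants. Our polytopes resemble the twisted cubes of \cite{GK} and the Gelfand--Tsetlin polytopes as treated in \cite{Pos}. In \S5 we combine the Grauert--M\"ulich method (\cite[\S3.1]{HL}) with a variant of Siu's slanted vector fields (\cite{Siu,Mer}).

\subsection*{Remaining obstacles}
We do not determine the direct images outside the relative nef cone, nor the exact constant in front of $n3^n$. Theorem~\ref{thm:degree} gives no new case of hyperbolicity. Polynomial bounds are known on other jet spaces (\cite{BK,Cad}), and linear bounds for almost every hypersurface of large dimension appear in \cite{GHX}. Part (3) shows that no method can reach such bounds with relatively nef weights on the Demailly tower.

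\section{Demailly tower and plane partitions}
\subsection*{The relative nef cone}
The level $X_j$ is the bundle of lines $\pi_j\colon P(V_{j-1})\to X_{j-1}$, with $V_0=V$. The bundle $V_j$ is an extension of $\cO_{X_j}(-1)$ by the relative tangent bundle $T_{\pi_j}$. Let $K_j$ be the kernel of $\pi_j^\star V_{j-1}^\vee\to\cO_{X_j}(1)$. Then $T_{\pi_j}^\vee=K_j\otimes\cO_{X_j}(-1)$, whence the exact sequence:
\begin{equation}\label{eq:seq}
0\to\cO_{X_j}(1)\to V_j^\vee\to K_j\otimes\cO_{X_j}(-1)\to0.
\end{equation}

We recall an argument of Demailly and Diverio (\cite{Dem,Div}). Suppose that a class $w_0$ and the twisted bundle $V^\vee\langle w_0\rangle$ are nef. Put $w_j=3w_{j-1}+2u_j$. If $w_{j-1}$ and $V_{j-1}^\vee\langle w_{j-1}\rangle$ are nef, so is $u_j+w_{j-1}$, and so is the quotient $K_j\langle u_j+2w_{j-1}\rangle$ of $\Lambda^2(V_{j-1}^\vee\langle w_{j-1}\rangle)$. By \eqref{eq:seq}, $w_j$ and $V_j^\vee\langle w_j\rangle$ are then nef. Hence all the classes $u_j+w_{j-1}=\nu_j+3^{j-1}w_0$ are nef.

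On a fiber of $\pi$, with $w_0=0$, this shows that admissible weights are relatively nef. For hypersurfaces, with $w_0=2h$, it shows that $F$ is nef.

Conversely, a line in a fiber of $\pi_j$ is tangent to $V_j$. On its canonical lift to $X_\kappa$, the degree of $u_i$ is $0$, $1$ or $-2$ according as $i<j$, $i=j$ or $i>j$. So $u(b)$ has degree $\xi_j$ there, and relative nefness forces admissibility.

\subsection*{The polytopes as towers of intervals}
The $j$-th \textsl{diagonal} consists of the cells with $i-k=j$. The \textsl{slacks} of a cell are $z_{i,k-1}-z_{i,k}$ and $z_{i,k}-z_{i+1,k}$.

\begin{Lem}\label{lem:cube}
Choose the entries of $z$ one diagonal at a time, in decreasing order of $i-k$. The endpoints of the interval $[z_{i+1,k},z_{i,k-1}]$ allowed for $z_{i,k}$ are linear forms in $b$ and in the earlier entries. Its length is a combination, with non-negative integer coefficients, of the $\xi_j$ and of earlier slacks. In particular, for admissible $b$ it is never empty.
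\end{Lem}
\begin{proof}
The first assertion is clear. Note that each entry is a sum of slacks in its column. For $k\geq2$, the length is:
\[
(z_{i,k-1}-z_{i+1,k-1})+(z_{i+1,k-1}-z_{i+1,k}).
\]
The first term is a slack, and the second is a slack, an entry or zero. For $k=1$, substituting $b_i=\xi_i+3b_{i+1}$ and $b_{i+1}=z_{i+1,0}+2\tau_{i+1}+\sum_{j>i+1}\tau_j$ gives:
\[
z_{i,0}-z_{i+1,1}=\xi_i+3\sum_{k=1}^r(z_{i+k,k-1}-z_{i+k,k})+3z_{i+r+1,r}+\sum_{k=2}^rz_{i+k,k}+2\sum_{j>i}\tau_j.\qedhere
\]
\end{proof}

For $0\leq j\leq\kappa$, let $\ell^j=(z_{j+1,0},z_{j+2,1},\dots)$, a vector with $\min(\kappa-j,r+1)$ entries. Thus $\ell^0$ is $\ell=\ell(z)$ without its identically zero entries. By definition:
\begin{equation}\label{eq:head}
|\ell^j|=b_{j+1}-\sum_{i>j}\tau_i,\qquad\text{and}\qquad z_{j,0}=a_j+|\ell^j|-2\tau_j\quad(j\geq1).
\end{equation}
Put $\sigma=\sum_{j\geq1}\tau_j$. On $Q(b)$ one has $\tau_1\leq|\ell^1|$, that is $\sigma\leq b_2$. Therefore:
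\begin{equation}\label{eq:size}
a_1\leq|\ell|=b_1-\sigma\leq b_1.
\end{equation}

\begin{Prop}\label{prop:mixed}
For admissible $b$, one has the Minkowski decomposition $P_\lambda(b)=\sum\xi_jP_\lambda(b^{(j)})$. Hence $\vol P_\lambda(b)=\sum_\alpha M_{\alpha,\lambda}\,\xi^\alpha/\alpha!$. The numbers $M_{\alpha,\lambda}$ have the properties stated in the Main Result.
\end{Prop}
\begin{proof}
To maximize a linear form on $P_\lambda(b)$, set the last variable of Lemma~\ref{lem:cube} equal to one of its endpoints, according to the sign of its coefficient, and repeat. These choices do not depend on $b$. So the support function is linear in $b$ on the admissible cone, which gives the decomposition.

Next, integrate out the variables in the same reverse order. If $p,p'$ are the slacks of a cell and $g=p+p'$ is the length of its interval, then:
\[
\int\frac{p^s\,p'^{\,s'}}{s!\,s'!}\,dz_{i,k}=\frac{g^{s+s'+1}}{(s+s'+1)!}.
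\]
By Lemma~\ref{lem:cube}, the integrand remains at each step a non-negative integral combination of products of divided powers of slacks and of the $\xi_j$. Thus $M_{\alpha,\lambda}$ is an integer, computed without any subtraction.

Finally, the entries of $P_\lambda(b^{(j)})$ vanish below row $j$, and this polytope contains all small plane partitions supported on the first $j$ rows. So it spans the coordinate subspace of these rows, of dimension $jr+\lambda_1+\dots+\lambda_j$. A mixed volume is positive if and only if any $s$ of its arguments have a sum of dimension at least $s$, for every $s$ (\cite[Theorem 5.1.8]{Sch}). This is the stated criterion.
\end{proof}

\section{Fiber integration without signs}
\subsection*{Exponential Schur classes}
Let $E$ be a bundle of rank $m$ with Chern roots $y_1,\dots,y_m$. For $\ell\in\R^q$ with $0\leq q\leq m$, set:
\[
\Psi_\ell(E)=\Psi_\ell(y)=\frac{\det\bigl(e^{\ell_1y_j},\dots,e^{\ell_qy_j},y_j^{m-q-1},\dots,y_j,1\bigr)_{1\leq j\leq m}}{\prod_{i<j}(y_i-y_j)},
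\]
where the displayed vector is the $j$-th column. This is a symmetric power series, equal to $1$ for $q=0$. By the Cauchy--Binet formula:
\begin{equation}\label{eq:CB}
\Psi_\ell(E)=\sum_\lambda\Delta_\lambda(\ell)\,s_\lambda(E),\qquad
\Delta_\lambda(\ell)=\det\Bigl(\frac{\ell_i^{\lambda_j+m-j}}{(\lambda_j+m-j)!}\Bigr)_{1\leq i,j\leq q},
\end{equation}
the sum being over partitions with at most $q$ parts.

\begin{Lem}\label{lem:Psi}
The following identities hold.
\begin{enumerate}
\item $\Psi_\ell(y_1+u,\dots,y_m+u)=e^{|\ell|u}\,\Psi_\ell(y)$.
\item If $\ell_1\geq\dots\geq\ell_q\geq\ell_{q+1}=0$, then:
\[
\Psi_\ell(y_1,\dots,y_{m-1},u)=\int e^{(|\ell|-|\mu|)u}\,\Psi_\mu(y_1,\dots,y_{m-1})\,d\mu,
\]
where $\mu$ has $\min(q,m-1)$ entries, subject to $\ell_i\geq\mu_i\geq\ell_{i+1}$.
\item $(\pi_j)_\star\bigl(e^{tu_j}\Psi_\mu(K_j)\bigr)=\Psi_{(t,\mu)}(V_{j-1}^\vee)$ for $t\in\R$.
\end{enumerate}
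\end{Lem}
\begin{proof}
(1) Translation multiplies the $i$-th exponential row by $e^{\ell_iu}$, and it acts unipotently on the polynomial rows.

(2) By (1), we may take $u=0$. Subtract from each exponential row the next one. If $q<m$, subtract the row of ones from the last exponential row. The last column becomes $(0,\dots,0,1)$. Expand along it, divide the $j$-th column by $y_j$, and use $(e^{\ell_iy}-e^{\ell_{i+1}y})/y=\int_{\ell_{i+1}}^{\ell_i}e^{\mu_iy}d\mu_i$.

(3) Let the $y_i$ be the roots of $V_{j-1}^\vee$. The push-forward formula for a projective bundle gives:
\[
\sum_i\frac{e^{ty_i}\,\Psi_\mu(y_1,\dots,\widehat{y_i},\dots,y_{r+1})}{\prod_{k\neq i}(y_i-y_k)}.
\]
This is the expansion of $\Psi_{(t,\mu)}$ along its first row.
\end{proof}

\subsection*{Iteration along the tower}
\begin{Thm}\label{thm:int}
For admissible $b$, one has:
\[
\pi_\star\exp u(b)=\int_{Q(b)}\Psi_{\ell^0}(V^\vee)\,dz.
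\]
Moreover, $\Delta_\lambda(\ell^0)$ is the volume of the fiber of $P_\lambda(b)\to Q(b)$ over $z$.
\end{Thm}
\begin{proof}
Let $Q_j$ be the polytope formed by the diagonals of index $>j$. We show by descending induction that the push-forward of $\exp(\sum_{i>j}a_iu_i)$ to $X_j$ is $\int_{Q_j}\Psi_{\ell^j}(V_j^\vee)\,dz$. For $j=\kappa$, both sides equal $1$.

By Lemma~\ref{lem:cube}, the vector $\ell^j$ is non-increasing and non-negative. By \eqref{eq:seq} and Lemma~\ref{lem:Psi}(1),(2):
\[
e^{a_ju_j}\Psi_{\ell^j}(V_j^\vee)=\int e^{(a_j+|\ell^j|-2|\mu|)u_j}\,\Psi_\mu(K_j)\,d\mu.
\]
Put $z_{j+k,k}=\mu_k$. The conditions on $\mu$ are exactly the inequalities of the $j$-th diagonal, and $|\mu|=\tau_j$. By \eqref{eq:head}, the exponent is $z_{j,0}u_j$. Since $(z_{j,0},\mu)=\ell^{j-1}$, Lemma~\ref{lem:Psi}(3) completes the induction.

For the second assertion, row $i$ has $e_i=\lambda_i+r+1-i$ cells with $k\geq i$, and $\Delta_\lambda(\ell)=\det(\ell_i^{e_j}/e_j!)$. Subtract from each row of this matrix the next one. If $e_q>0$, we get:
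\[
\Delta_\lambda(\ell)=\int\det\bigl(\mu_i^{e_j-1}/(e_j-1)!\bigr)\,d\mu,\qquad \ell_i\geq\mu_i\geq\ell_{i+1},\quad\ell_{q+1}=0.
\]
If $e_q=0$, the same holds with $q-1$ variables $\mu_i$ and with $e_q$ deleted. In both cases $\mu_i=z_{i,i}$ fills the diagonal of index $0$, subject to its inequalities. Iterating fills the diagonals $-1,-2,\dots$, and ends with the integrand $1$.
\end{proof}

\begin{proof}[Proof of the Main Result]
Part (1) follows from Theorem~\ref{thm:int} and \eqref{eq:CB}. As $u(b)=\sum\xi_j\nu_j$, comparing the coefficients of $\xi^\alpha$ with Proposition~\ref{prop:mixed} gives (2) for monomials. The general case follows from the projection formula.

For (3), we use two standard facts (\cite[Chapters 2 and 4]{Wey}).
\begin{itemize}
\item If $0\to L\to E\to E'\to0$ is exact and $L$ is a line bundle, then $S_\ell E$ is filtered with quotients $L^{|\ell|-|\mu|}\otimes S_\mu E'$. Here $\mu$ runs over the partitions of length at most $\operatorname{rk}E'$ with $\ell_i\geq\mu_i\geq\ell_{i+1}$.
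\item If $t\geq\mu_1$, then $\cO_{X_j}(t)\otimes S_\mu K_j$ has direct image $S_{(t,\mu)}V_{j-1}^\vee$ under $\pi_j$, and no higher direct image (Bott).
\end{itemize}
Suppose that $\bigotimes_{i>j}\cO_{X_i}(a_i)$ has no higher direct image on $X_j$, and that its direct image is filtered by the $S_{\ell^j}V_j^\vee$ for the integral points of $Q_j$. Tensor by $\cO_{X_j}(a_j)$ and refine the filtration by means of \eqref{eq:seq}. As above, the new quotients are the $\cO_{X_j}(z_{j,0})\otimes S_\mu K_j$, indexed by the integral points of $Q_{j-1}$. Lemma~\ref{lem:cube} gives $z_{j,0}\geq z_{j+1,1}=\mu_1$. So Bott's theorem applies to every quotient, and the Leray spectral sequence gives the statement for $j-1$.
\end{proof}

\section{Sign of the Morse intersection number}
We now take $r=n-1$, in the compact or the logarithmic case.

\subsection*{Reduction to volumes}
In K-theory, $V^\vee(2)=A-\cO(2-d)$. Here $A=\Omega_{\P^{n+1}}(2)|_X$ in the compact case, and $A=\cO(1)^{\oplus(n+1)}$ in the logarithmic case. The bundle $A$ comes from a globally generated bundle on a projective space, so its Schur classes are non-negative multiples of powers of $h$. For $|\lambda|\leq n$, define $c_\lambda$ by:
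\[
c_\lambda h^{|\lambda|}=s_\lambda(V^\vee(2))=\sum_{\lambda/\mu\text{ vertical strip}}\bigl((d-2)h\bigr)^{|\lambda|-|\mu|}s_\mu(A).
\]
Let $\lambda^+$ be $\lambda$ with one more part, equal to $1$. The last sum shows that:
\begin{equation}\label{eq:c}
c_\lambda\geq0,\qquad c_{\lambda^+}\geq(d-2)\,c_\lambda\quad(|\lambda|<n),\qquad c_{(1)}\leq d+n-1.
\end{equation}
Put:
\[
W_{\lambda,m}=\int_{P_\lambda(b)}\frac{\sigma^m}{m!}\,dz,\qquad W_\lambda=W_{\lambda,0},\qquad J_p=\sum_{|\lambda|+m=p}2^mc_\lambda W_{\lambda,m},
\]
with $W_{\lambda,m}=0$ if $\lambda$ has more than $\kappa$ parts. By Theorem~\ref{thm:int}, Lemma~\ref{lem:Psi}(1) and \eqref{eq:size}:
\[
\pi_\star e^F=\int_{Q(b)}\Psi_{\ell^0}(V^\vee(2))\,e^{2\sigma h}\,dz=\sum_pJ_p\,h^p.
\]
Consequently:
\begin{equation}\label{eq:I}
I_\eta(b)=n_\kappa!\,\bigl(J_n-(2+\eta)\,b_1J_{n-1}\bigr)\int_Xh^n.
\end{equation}

\subsection*{Positivity}
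\begin{Lem}\label{lem:up}
Let $\kappa=n$ and $b_i=3^{n-i}$. If $|\lambda|+m=n-1$, then:
\[
W_{\lambda,m}\leq\frac{35n-27}{8}\,W_{\lambda^+,m}.
\]
\end{Lem}
\begin{proof}
For any positive $b'$, let $w(b')$ be the integral of $\sigma^m/m!$ over $P_{\lambda^+}(b')$. The weights enter only through the inequalities:
\[
z_{i,1}+2\tau_i+\sum_{j>i}\tau_j\leq b_i'.
\]
The $i$-th of these involves only rows $\geq i$. Its coefficients are non-negative, with sum $\beta_i=\binom{n-i+2}2$. We estimate $w(b+\varepsilon\beta)$ in two ways.

Let $z_*$ be the entry in the cell added to $\lambda$. It does not occur in these inequalities or in $\sigma$, and the facet $z_*=0$ of $P_{\lambda^+}(b)$ is $P_\lambda(b)$. Adding $\varepsilon$ to all entries maps $P_{\lambda^+}(b)$ into $P_{\lambda^+}(b+\varepsilon\beta)\cap\{z_*\geq\varepsilon\}$, and it increases $\sigma$. The larger polytope also contains $P_{\lambda^+}(b)\cap\{z_*<\varepsilon\}$. Hence:
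\[
w(b+\varepsilon\beta)\geq w(b)+\varepsilon W_{\lambda,m}+o(\varepsilon).
\]

On the other hand, the ratios $\beta_i/b_i$ are non-decreasing in $i$ and at most $1$. Their sum is less than $\sum_s\binom{s+2}23^{-s}=27/8$. By this monotonicity, dividing row $i$ by $\theta_i=1+\varepsilon\beta_i/b_i$ maps $P_{\lambda^+}(b+\varepsilon\beta)$ into $P_{\lambda^+}(b)$. It divides $\sigma$ by at most $1+\varepsilon$. Row $i$ has $n-1+\lambda_i^+$ cells and $|\lambda^+|+m=n$, so:
\[
w(b+\varepsilon\beta)\leq(1+\varepsilon)^n\prod_i\theta_i^{n-1}\;w(b).
\]
Comparing the terms of order $\varepsilon$ gives $W_{\lambda,m}\leq\bigl(n+\frac{27}8(n-1)\bigr)w(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(1)]
The map $\lambda\mapsto\lambda^+$ is injective. So \eqref{eq:c} and Lemma~\ref{lem:up} give $J_n\geq8(d-2)J_{n-1}/(35n-27)$, and $J_{n-1}>0$. By \eqref{eq:I}, $I_\eta(b)$ is positive as soon as:
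\[
d-2>(1+\eta/2)\,3^n\,(35n-27)/12.
\]
This holds for $d\geq(1+\eta/2)\,n3^{n+1}$.
\end{proof}

\subsection*{Non-positivity}
\begin{Lem}\label{lem:down}
For every $\kappa$ and every admissible $b$, one has $W_{(1^n)}\leq\frac{b_n}{n}\,W_{(1^{n-1})}$.
\end{Lem}
\begin{proof}
We may assume $\kappa\geq n$. Let $P=P_{(1^{n-1})}(b)$. The extra entry of $P_{(1^n)}(b)$ lies in $[0,z_{n,n-1}]$, so $W_{(1^n)}\leq\int_Pz_{n,n-1}$. On $P$, consider the sums:
\[
t_j=\sum_{i\geq0}z_{n+i,j+i}\qquad(0\leq j\leq n).
\]
They satisfy $t_0=z_{n,0}+\tau_n\leq b_n$, $t_{n-1}=z_{n,n-1}$ and $t_n=0$. It is therefore enough to show that $j\mapsto\int_Pt_j$ is convex.

Fix $1\leq j\leq n-1$, and let $y_i$ and $y_i'$ be the $i$-th terms of $t_{j-1}$ and $t_{j+1}$. When all other entries are fixed, $z_{n+i,j+i}$ ranges over an interval with lower end $\max(y_{i+1},y_i')$. Its upper end is at most $\min(y_i,y_{i-1}')$, to be read as $y_0$ for $i=0$. Indeed, the remaining inequalities only bound this entry from above. So its integral over $P$ is at most that of the mean of these two bounds. This is also true, trivially, if $(n+i,j+i)$ is not a cell. Summing over $i$ and using $\max(y,y')+\min(y,y')=y+y'$, we get $2\int_Pt_j\leq\int_P(t_{j-1}+t_{j+1})$.
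\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(2)]
Write $\lambda\pm\epsilon_j$ for $\lambda$ with a box added to, or removed from, row $j$. Terms that are not partitions are omitted. Multiplying the determinant in \eqref{eq:CB} by $|\ell|$ gives Pieri's rule:
\begin{equation}\label{eq:pieri}
|\ell|\,\Delta_\lambda=\sum_j(\lambda_j+n-j+1)\,\Delta_{\lambda+\epsilon_j}.
\end{equation}
Since $b_1=|\ell|+\sigma$, it follows that:
\[
J_n-2b_1J_{n-1}=\sum_{|\lambda|+m=n}2^mW_{\lambda,m}\Bigl((1-m)\,c_\lambda-2\sum_j(\lambda_j+n-j)\,c_{\lambda-\epsilon_j}\Bigr).
\]
The terms with $m\geq1$ are non-positive.

Let $m=0$ and $\lambda\neq(1^n)$. Take the last row $j$ with $\lambda_j\geq2$, and put $\mu=\lambda-\epsilon_j$. Then $j\leq n/2$ and $\mu^+\neq\lambda$. Pieri's rule for Schur classes and \eqref{eq:c} give:
\[
(d+n-1)\,c_\mu\geq c_{(1)}c_\mu\geq c_\lambda+c_{\mu^+}\geq c_\lambda+(d-2)\,c_\mu.
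\]
So $c_\lambda\leq(n+1)c_\mu$. As $2(\lambda_j+n-j)\geq n+4$, the bracket is non-positive. For $\lambda=(2,1^{n-2})$, it is at most $-(n+1)\,c_{(1^{n-1})}$.

For $\lambda=(1^n)$, the bracket is at most $(d+n-3)\,c_{(1^{n-1})}$, because $c_{(1^n)}\leq c_{(1)}c_{(1^{n-1})}$. Finally, \eqref{eq:pieri} and \eqref{eq:size} give:
\[
(n+1)\,W_{(2,1^{n-2})}+W_{(1^n)}\geq a_1W_{(1^{n-1})}.
\]
Altogether:
\[
J_n-2b_1J_{n-1}\leq c_{(1^{n-1})}\Bigl((d+n-2)\,W_{(1^n)}-a_1W_{(1^{n-1})}\Bigr).
\]
Admissibility implies $a_1\geq\frac23b_1\geq2\cdot3^{n-2}b_n$. By Lemma~\ref{lem:down}, the right-hand side is non-positive when $d+n-2\leq2n3^{n-2}$.
\end{proof}

\section{Vanishing on general hypersurfaces}
It remains to prove Theorem~\ref{thm:degree}(3), whose range of degrees is empty unless $n\geq5$. If $d<n$, then $X$ is Fano, hence rationally connected, and it carries no non-zero covariant tensor of positive degree (\cite{Kol}). Part (3) of the Main Result and \eqref{eq:size} then conclude. So assume $d\geq n\geq5$.

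\subsection*{A covering family of curves}
Write $[x_0:x]$ for the points of $\P^{n+1}$, and identify $\C^{n+1}$ with the chart $x_0=1$. Let $S$ be the space of pairs $(G,\gamma)$, where $G$ is a polynomial of degree at most $d$ on $\C^{n+1}$, and:
\[
\gamma(t)=\gamma_1t+\dots+\gamma_{n-1}t^{n-1}
\]
has linearly independent coefficients $\gamma_j\in\C^{n+1}$. Set:
\[
Z=\bigl\{(G,\gamma,x)\in S\times\C^{n+1}\colon G(x+\gamma(t))\equiv0\bmod t^n,\ dG(x)\neq0\bigr\}.
\]
The congruence imposes $n$ independent linear conditions on $G$. So $Z$ is smooth and irreducible, of dimension $\dim S+1$.

The projection $Z\to S$ is dominant. Indeed, consider the limiting pair $G(y)=\sum_{j=0}^{n-1}y_1^jy_{j+2}$, $\gamma(t)=(t,0,\dots,0)$. The $n$ equations in $x$ vanish at $x=0$ and have independent differentials there, so they can be solved for all nearby pairs.

Let $(G,\gamma)$ be general, and let $X$ be the hypersurface defined by $G$. Let $C$ be any component of the normalized closure in $X$ of the fiber of $Z$. \emph{All degrees and slopes on $C$ are divided by $h\cdot C$.}

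The homogenization of $G$ has simple zeros on the line $\Lambda$ at infinity spanned by $\gamma_1,\gamma_2$, and $[\gamma_1]$ is not one of them. Since $G$ and $\partial_{\gamma_1}G$ vanish on $C$, the curve $C$ does not meet $\Lambda$. In particular, $\gamma_1$ is a nowhere vanishing section of $T_X(-1)|_C$. The quotient bundle $N$ has rank $n-1$, and $\deg N^\vee=d-2$.

\begin{Lem}\label{lem:lift}
The jets of the arcs $x+\gamma(t)$ lift $C$ to $X_{n-1}$. On this lift, $u_1$ has degree $-1$, the classes $u_2,\dots,u_{n-1}$ have degree $0$, and $\mu_{\max}(V_{n-1}^\vee|_C)\leq\mu_{\max}(N^\vee)$.
\end{Lem}
\begin{proof}
The section $\gamma_1$ identifies $\cO_{X_1}(-1)|_C$ with $\cO(1)|_C$. This gives the degree of $u_1$, and also $T_{\pi_1}|_C=N$.

Embed the tower of $X$ in that of $\P^{n+1}$. The first lift of the arc $[x_0:x+x_0\gamma(t)]$ is given by the direction $\gamma'(t)$. It depends holomorphically on $[x_0:x]\notin\Lambda$, even at $x_0=0$. It is an immersion at $t=0$: for $x_0=0$, this is because $\gamma_2\notin\langle x,\gamma_1\rangle$. So its further lifts are holomorphic too, and the velocities at $t=0$ trivialize $\cO_{X_j}(-1)|_C$ for $j\geq2$.

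For such $j$, it follows that $T_{\pi_j}^\vee|_C=K_j|_C$. The composite $K_j\to V_{j-1}^\vee\to T_{\pi_{j-1}}^\vee$ is an isomorphism at regular jets. Hence $T_{\pi_{n-1}}^\vee|_C$ is a subsheaf of $N^\vee$. By \eqref{eq:seq}, $V_{n-1}^\vee|_C$ is an extension of this subsheaf by a trivial line bundle, and $\mu_{\max}(N^\vee)\geq0$.
\end{proof}

\subsection*{Slopes along the curves}
\begin{Lem}\label{lem:slope}
One has $\mu_{\max}(N^\vee)\leq\dfrac{d-2}{n-1}+(n-2)(2n-3)$.
\end{Lem}
\begin{proof}
It suffices to show that consecutive Harder--Narasimhan slopes of $N^\vee$ differ by at most $2n-3$.

Let $\overline Z$ be the normalized closure of $Z$ in $S\times\P^{n+1}$. Over a dense open subset of $S$, it is a smooth family of curves. After shrinking this subset, the Harder--Narasimhan filtrations on their components form subbundles of $N^\vee$ (\cite[Theorem 2.3.2]{HL}, applied to the Stein factorization). Let $E$ be one of them, with $0\neq E\neq N^\vee$. Being canonical, $E$ is invariant under the affine group of $\C^{n+1}$.

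\smallskip
\noindent\textsc{Step 1: $E$ does not descend.}
Let $Y$ be the space of triples $(x,\gamma_1,\varphi)$, where $\gamma_1\neq0$ and $\varphi$ is a non-zero linear form killing $\gamma_1$. Define $\rho\colon Z\to Y$ by $\varphi=dG(x)$. On $Z$, the bundle $N$ is the pullback of $\ker\varphi/\C\gamma_1$. The fibers of $\rho$ are affine bundles over the space of $(\gamma_2,\dots,\gamma_{n-1})$, so they are irreducible. The affine group is transitive on $Y$, and its stabilizers act irreducibly on $\ker\varphi/\C\gamma_1$. Hence $E$ is not constant along the general fiber of $\rho$. Differentiation of $E$ thus gives a generically non-zero map:
\[
\ker d\rho\to\mathrm{Hom}(E,N^\vee/E).
\]

\smallskip
\noindent\textsc{Step 2: vector fields.}
Fix $(G,\gamma)$. At a point $x$, the space $\ker d\rho$ consists of the pairs $(\delta G,\delta\gamma)$ such that $\delta\gamma_1=0$, $d(\delta G)(x)=0$ and:
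\[
\delta G(x+\gamma(t))+dG(x+\gamma(t))\cdot\delta\gamma(t)\equiv0\bmod t^n.
\]
We claim that it is spanned by fields that are polynomial in $x$, of degree at most $2n-3$.

For $\delta\gamma=0$, expand $\delta G(y)$ at $x$. It is a combination of two kinds of solutions. The first are the $g(y-x)$, where $\deg g\leq n-1$, $dg(0)=0$ and $g(\gamma(t))\equiv0\bmod t^n$. The second are the $(y-x)^\alpha R(y)$, where $|\alpha|=n$ and $\deg R\leq d-n$. Both have degree at most $n$ in $x$.

Now let $\delta\gamma=wt^j$, with $w\in\C^{n+1}$ and $2\leq j\leq n-1$. Choose a linear form $\psi$ with $\psi(\gamma(t))=t$. It is enough to find $\delta G$, of degree at most $d$ in $y$, that agrees with $-\psi(y-x)^j\,\partial_wG(y)$ up to order $n-1$ at $y=x$. Write each monomial of $\partial_wG$ as $y^\alpha y^{\alpha'}$ with $|\alpha|\leq n-2$ and $|\alpha'|\leq d-n+1$. Replace $\psi(y-x)^jy^\alpha$ by its Taylor polynomial of order $n-1$ at $x$. The result has degree at most $d$ in $y$, and at most $j+n-2\leq2n-3$ in $x$. This proves the claim.

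\smallskip
\noindent\textsc{Step 3: points at infinity.}
Let $\theta$ be one of these fields along $C$. Near a point of $C$ at infinity where, say, $x_1\neq0$, choose coordinates $(G,\gamma,\zeta)$ on $\overline Z$ in which $x_0/x_1$ is a power of $\zeta$. This is possible since $(G,\gamma)$ is general. As $\theta$ does not move the point of $\P^{n+1}$, it has no component along $\zeta$. Thus $x_0^{2n-3}\theta$ is a regular section of $T_{\overline Z}|_C\otimes\cO(2n-3)$.

Near all of $C$, the bundle $N$ is pulled back by the morphism that records the point of $\P^{n+1}$, the vector $\gamma_1$ and the tangent hyperplane of $X$. The field $\theta$ is vertical for this morphism. So the derivative of $E$ along $\theta$ is a regular homomorphism on $C$:
\[
E\to(N^\vee/E)\otimes\cO(2n-3).
\]
By Steps 1 and 2, it is non-zero for some $\theta$. Hence $\mu_{\min}(E)\leq\mu_{\max}(N^\vee/E)+2n-3$.
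\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(3)]
Fix a general $G$. As $\gamma$ varies, the pairs $(x,\gamma)$ considered above form a dense open subset of the space of $(n-1)$-jets of $X$. So the lifted curves $C$ are dense in $X_{n-1}$. This choice of $G$ does not depend on $\kappa$ or $b$.

Suppose that $\cL_b$ has a non-zero section. Completing $b$ by zeros, we may assume $\kappa\geq n$. Apply part (3) of the Main Result, and \eqref{eq:size}, to the tower over $X_{n-1}$. We get a non-zero section of a bundle:
\[
\cO_{X_{n-1}}(a_1,\dots,a_{n-1})\otimes S_\ell V_{n-1}^\vee,\qquad|\ell|\leq b_n.
\]
It is non-zero on some curve $C$. In characteristic zero, $\mu_{\max}(S_\ell\mathcal E)\leq|\ell|\,\mu_{\max}(\mathcal E)$ for every bundle $\mathcal E$ on $C$. Lemma~\ref{lem:lift} therefore gives:
\[
a_1\leq b_n\,\mu_{\max}(N^\vee).
\]
Since $b\neq0$ is admissible, $a_1>0$ and $a_1\geq2\cdot3^{n-2}b_n$. Hence $\mu_{\max}(N^\vee)\geq2\cdot3^{n-2}$. But for $d\leq2(n-1)(3^{n-2}-n^2)$, Lemma~\ref{lem:slope} gives $\mu_{\max}(N^\vee)<2\cdot3^{n-2}$, a contradiction.
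\end{proof}

\begin{thebibliography}{99}
\bibitem{Ber} G.~B\'erczi, \emph{Towards the Green--Griffiths--Lang conjecture via equivariant localisation}, arXiv:1509.03406.
\bibitem{BK} G.~B\'erczi and F.~Kirwan, \emph{Non-reductive geometric invariant theory and hyperbolicity}, Invent. Math. \textbf{235} (2024).
\bibitem{Cad} B.~Cadorel, \emph{Hyperbolicity of generic hypersurfaces of polynomial degree via Green--Griffiths jet differentials}, arXiv:2406.19003.
\bibitem{Dar} L.~Darondeau, \emph{Fiber integration on the Demailly tower}, Ann. Inst. Fourier \textbf{66} (2016), arXiv:1312.0109.
\bibitem{Dar2} L.~Darondeau, \emph{Effective algebraic degeneracy of entire curves in complements of smooth projective hypersurfaces}, arXiv:1402.1396.
\bibitem{DP} L.~Darondeau and P.~Pragacz, \emph{Universal Gysin formulas for flag bundles}, Internat. J. Math. \textbf{28} (2017).
\bibitem{Dem} J.-P.~Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure Math. \textbf{62} (1997).
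\bibitem{DL} G.~Dethloff and S.~Lu, \emph{Logarithmic jet bundles and applications}, Osaka J. Math. \textbf{38} (2001).
\bibitem{Div} S.~Diverio, \emph{Existence of global invariant jet differentials on projective hypersurfaces of high degree}, Math. Ann. \textbf{344} (2009).
\bibitem{DMR} S.~Diverio, J.~Merker and E.~Rousseau, \emph{Effective algebraic degeneracy}, Invent. Math. \textbf{180} (2010).
\bibitem{GK} M.~Grossberg and Y.~Karshon, \emph{Bott towers, complete integrability, and the extended character of representations}, Duke Math. J. \textbf{76} (1994).
\bibitem{GHX} B.~Guo, L.~Hou and S.-Y.~Xie, \emph{Kobayashi hyperbolicity conjecture}, arXiv:2612.13488.
\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge, 2010.
\bibitem{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{Mer} J.~Merker, \emph{Low pole order frames on vertical jets of the universal hypersurface}, Ann. Inst. Fourier \textbf{59} (2009).
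\bibitem{MT} J.~Merker and T.-A.~Ta, \emph{Degrees $d\geq(\sqrt n\log n)^n$ and $d\geq(n\log n)^n$ in the conjectures of Green--Griffiths and of Kobayashi}, arXiv:1901.04042.
\bibitem{NN} M.~Nakagawa and H.~Naruse, \emph{Darondeau--Pragacz formulas in complex cobordism}, arXiv:1910.03649.
\bibitem{Neg} A.~Negu\c t, \emph{Push-forwards on projective towers}, arXiv:1110.2505.
\bibitem{Pos} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009).
\bibitem{Sch} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge, 2014.
\bibitem{Siu} Y.-T.~Siu, \emph{Hyperbolicity in complex geometry}, The legacy of Niels Henrik Abel, Springer, 2004.
\bibitem{Tra} S.~Trapani, \emph{Numerical criteria for the positivity of the difference of ample divisors}, Math. Z. \textbf{219} (1995).
\bibitem{Wey} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge, 2003.
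\end{thebibliography}
\end{document}
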